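# The sharp threshold for global smooth compressible Euler flow with friction vanishing at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the compressible Euler equations in $\mathbb R^d$, $d=1,2,3$, with friction coefficient $\mu\langle x\rangle^{-\lambda}$, where $\mu>0$ and $\lambda\ge0$. We prove that all small, smooth, compactly supported perturbations of a gas at rest remain smooth for all time if and only if $\lambda<1$, or $\lambda=1$ and $\mu>3-d$. The global existence theorem requires no symmetry and allows vorticity. It holds for every bounded positive coefficient of symbol type with $\liminf_{|x|\to\infty}|x|a(x)>3-d$.

## 1. Introduction

Consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=-a(x)\rho u \tag{1}
$$
in $\mathbb R^d$. Throughout, $p\in C^\infty(0,\infty)$ satisfies $p'>0$ and $p'(1)=1$. The coefficient $a\ge0$ is smooth and bounded together with all its derivatives. We write
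$$V=(n,m)=(\rho-1,\rho u),\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad B_R=\{|x|<R\}.$$
The lifespan of the smooth solution with data $V_0\in C_c^\infty$ is denoted by $T^*$.

Without friction, arbitrarily small data can produce singularities [Si]. With constant friction, small data give global solutions [HL, STW]. We determine how fast the friction may decay in space before global existence is lost.

### Previous results

For the *time-dependent* coefficient $\mu(1+t)^{-\lambda}$, the threshold is $(\lambda,\mu)=(1,3-d)$. This is due to Pan [P] for $d=1$ (see also Sugiyama [Su1]), and to Hou–Witt–Yin [HWY] and Hou–Yin [HY] for $d=2,3$. At $\lambda=1$, these multidimensional global results assume irrotational flow.

For *space-dependent* coefficients, the best results known to us are the following. Several of the one-dimensional ones are stated in Lagrangian coordinates.

* Geng–Lai–Yuen–Zhou [GLYZ] proved blow-up for $d=1$ and integrable $a$, which covers $\lambda>1$.
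* Sugiyama [Su2] treated integrable perturbations of a constant for $d=1$. He proved global existence if the constant is positive and blow-up if it is zero.
* Chen–Li–Li–Mei–Zhang [CLLMZ], Cai–Liu–Mei–Wang [CLMW] and Sugiyama [Su3] proved global existence for $d=1$ and certain coefficients $a(t,x)$. These coefficients are bounded below, uniformly in $x$, by a function of $t$ in Pan's global range.
* Tan–Xu–Zhou [TXZ] proved global stability of planar waves for $d=3$, when $a=a(x_1)$ is uniformly positive and constant for large $|x_1|$.

None of these global existence results covers a coefficient $a(x)$ that tends to zero at infinity. For the *linear* wave equation with $a\sim\mu/|x|$, energy decay was established by Ikehata–Todorova–Yordanov [ITY].

### New results

Say that *small-data global existence holds* if for every $R>0$ there is $\varepsilon_0>0$ such that $T^*=\infty$ whenever $V_0\in C_c^\infty(B_R)$ and $\|V_0\|_{H^5}\le\varepsilon_0$.

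**Theorem 1.** *Let $d\in\{1,2,3\}$ and $a=\mu\langle x\rangle^{-\lambda}$, with $\mu>0$ and $\lambda\ge0$. Assume $p''(1)>-2$, as holds for $p=\rho^\gamma/\gamma$, $\gamma\ge1$. Then small-data global existence holds if and only if*
$$\lambda<1,\qquad\text{or}\qquad\lambda=1\ \text{ and }\ \mu>3-d.$$
*In the other cases there are data of size $\varepsilon$ whose lifespans satisfy the following bounds.*

| Case | Upper bound for $T^*$ |
|---|---|
| $\lambda=1$, $\mu=3-d$ | $e^{C/\varepsilon}$ |
| $\lambda=1$, $\mu<3-d$ | $C\varepsilon^{-2/(3-d-\mu)}$ |
| $\lambda>1$, $d=1,2$ | $C\varepsilon^{-2/(3-d)}$ |
| $\lambda>1$, $d=3$ | $e^{C/\varepsilon}$ |

To our knowledge, global existence is new for every $\lambda\in(0,1]$ in each dimension, and so is blow-up at $\lambda=1$. The case $\lambda=0$, and blow-up for $d=1$, $\lambda>1$, were known. We do not prove matching lower bounds for the finite lifespans.

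Theorem 1 follows from three more general theorems. Let $Z$ range over the fields $\partial_j$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. For a word $\alpha$, let $Z^\alpha$ be the corresponding product of $|\alpha|$ fields, acting componentwise. Define the pointwise quantities
$$|f|_k=\sum_{|\alpha|\le k}|Z^\alpha f|,\qquad |f|_{-1}=0.$$

**Theorem 2.** *Let $d\in\{2,3\}$. Suppose that $a>0$ and*
$$|\nabla^ka|\le C_k\langle x\rangle^{-k}a\quad(k\ge1),\qquad \liminf_{|x|\to\infty}|x|a(x)>3-d. \tag{2}$$
*For every $R>0$ there are $\varepsilon_0,C>0$ with the following property. If $V_0\in C_c^\infty(B_R)$ and*
$$\varepsilon:=\big\||V_0|_4+|\nabla V_0|_4\big\|_{L^2}\le\varepsilon_0,$$
*then $T^*=\infty$, $|V|_2\le C\varepsilon\langle x\rangle^{-1}$, and $\|V(t)\|_\infty\to0$ as $t\to\infty$.*

*For $d=3$, the constants are independent of $R$. For $d=2$ and any fixed $\theta<1$, they can be chosen so that also $\|V(t)\|_{H^5}\le C\varepsilon(1+t)^{-\theta/2}$.*

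**Theorem 3.** *Let $d=1$. Suppose that $|a'|\le La/\langle x\rangle$ for some $L$ and all large $|x|$, and that $\liminf_{|x|\to\infty}|x|a(x)>2$. The coefficient may vanish on a compact set. If $V_0\in C_c^\infty$ and*
$$\varepsilon:=\|V_0\|_\infty+\|\langle x\rangle\partial_xV_0\|_\infty\le\varepsilon_0(a,p),$$
*then $T^*=\infty$, $|V|\le C\varepsilon$, and $|\partial_xV|\le C\varepsilon(a+\langle x\rangle^{-1})$.*

**Theorem 4.** *Let $d\in\{1,2,3\}$ and $p''(1)>-2$. Suppose that $a=a(r)$ is radial and $a(r)\le C/r$. Fix $R>0$ and put*
$$\mathcal A(r)=(r/R)^{-(d-1)/2}\exp\Big(-\frac12\int_R^ra(s)\,ds\Big).$$
*For all small $\varepsilon>0$ there are radial data in $C_c^\infty(B_R)$, of size $O(\varepsilon)$ in every $C^k$, such that*
$$\varepsilon\int_R^{R+T^*}\mathcal A(r)\,dr\le C.$$

### The method

Our starting point is Watanabe's work [W] on quasilinear wave equations with damping that is uniformly positive near infinity. He rescales space and time to make the derivatives of the damping coefficient small. This amounts to giving the energy of order $k$ a weight $s^k$, with $s$ small. Triangular weights of this kind also appear in [TXZ]. To obtain decay, Watanabe estimates the time integral of the solution, following Ikehata [I].

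We observe that the first device needs only the *relative* bound $|Z^\alpha a|\lesssim a$. It therefore works when $a$ decays, and it works for rotations even when $a$ is not radial.

In three dimensions, rotations give $|V|\lesssim\varepsilon\langle x\rangle^{-1}\lesssim\varepsilon a$, so the friction can absorb the nonlinear terms. This pairing of rotations with a weighted space-time estimate is modelled on Keel–Smith–Sogge [KSS]. In two dimensions, half a power of decay is missing. We recover it from the time integral of the momentum, using different weights for $V$ and $\nabla V$. Dissipation for the density comes from a weighted Shizuta–Kawashima cross term [SK].

We work with the full first-order system. A reduction to potential flow is unavailable, because $\nabla a\times u$ creates vorticity.

## 2. Standard facts

Equation (1) has the form
$$\partial_tV+\sum_jA_j(V)\partial_jV+a\Pi V=0,\qquad \Pi(n,m)=(0,m),$$
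where $A_j(0)(n,m)=(m_j,ne_j)$.

Let $S(V)$ be the Hessian of the mechanical energy $|m|^2/(2\rho)+\Psi(\rho)$, where $\Psi''=p'/\rho$. Then $S$ is positive definite, $S(0)=I$, and each $SA_j$ is symmetric [FL].

We use the local theory of symmetrizable hyperbolic systems [K, M] and finite propagation speed [Si, STW] in the following form. Let $V_0\in C_c^\infty(B_R)$ have positive density.

* There is a unique maximal smooth solution. It belongs to $C^1([0,T^*);H^k)$ for every $k$.
* It is supported in $|x|\le R+t$.
* If $\rho$ stays in a compact subset of $(0,\infty)$ and $\|V\|_{W^{1,\infty}}$ stays bounded, then $T^*=\infty$.

We write $\|\cdot\|$ and $(\cdot,\cdot)_{L^2}$ for the $L^2$ norm and inner product. Implicit constants never depend on $t$ or $\varepsilon$.

## 3. Proof of Theorem 2

### 3.1. Weights

Put $q=\langle x\rangle^{-1}$. By (2) and the positivity of $a$,
$$q\lesssim a\lesssim1.$$

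**If $d=2$**, choose $\mu_0\in(1,2)$ with $\mu_0<\liminf|x|a$. Put $\tau=t+T_0$, where $T_0\ge2R+1$ is so large that $\tau a\ge\mu_0$ on $|x|\le\tau$. This is possible because $a\ge\mu_0/|x|$ outside some ball and $a$ has a positive minimum on that ball. On the support of $V$ we also have $\langle x\rangle\le\tau$. Set
$$\kappa=\frac{\mu_0}2,\qquad g=\frac{\mu_0-1}{2\mu_0}.$$
Choose $\sigma\in(0,1)$ with $4\sigma q\le ga$. Finally, take any $0<\eta\le\frac12\min(\sigma,g)$ and put $\theta=1-\eta$.

**If $d=3$**, set $\kappa=\eta=\theta=0$, $g=1$ and $\tau=t+1$. Choose $\sigma$ as above. All terms with a factor $\kappa$ are then absent, and no constant below depends on $R$.

In both cases, on the support of $V$,
$$a-\frac{\kappa+\theta/2}{\tau}\ge ga,\qquad \kappa-\frac\theta2\ge0,\qquad \frac\kappa\tau\le q. \tag{3}$$
Define
$$W=\tau^\theta\langle x\rangle^{2\eta},\qquad b=W\Big(\frac\kappa\tau+\sigma q\Big).$$
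On the support of $V$ these weights satisfy
$$|\nabla W|\le2\eta qW,\qquad Wq\le\tau^\theta,\qquad b\lesssim Wq,\qquad |\partial_tb|+|\nabla b|\lesssim Wq^2\lesssim Wqa. \tag{4}$$

### 3.2. The commuted equations

Put $B_j(V)=A_j(V)-A_j(0)$. The mass equation is linear in $V$, so $-\sum_jB_j(V)\partial_jV$ has the form $(0,F)$. Thus
$$\partial_tn+\operatorname{div}m=0,\qquad \partial_tm+\nabla n+am=F.$$

On vector fields, let $\widetilde Z$ denote the Lie derivative:
$$\widetilde\partial_jm=\partial_jm,\qquad \widetilde\Omega_{ij}m=\Omega_{ij}m-m_ie_j+m_je_i.$$
It satisfies
$$\operatorname{div}\widetilde Zm=Z\operatorname{div}m,\qquad \widetilde Z\nabla n=\nabla Zn,\qquad \widetilde Z(am)=(Za)m+a\widetilde Zm.$$

Write $V_\alpha=(n_\alpha,m_\alpha)=(Z^\alpha n,\widetilde Z^\alpha m)$ and $F_\alpha=\widetilde Z^\alpha F$. The difference $\widetilde Z-Z$ is a constant matrix, and $[Z,\partial_j]$ is a constant linear combination of the $\partial_k$. Hence
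$$|m|_l\approx\sum_{|\alpha|\le l}|m_\alpha|,\qquad |\nabla m|_l\approx\sum_{|\alpha|\le l}|\nabla m_\alpha|,$$
and likewise for $n$.

For $l=|\alpha|\le4$ we obtain
$$\partial_tn_\alpha+\operatorname{div}m_\alpha=0,\qquad \partial_tm_\alpha+\nabla n_\alpha+am_\alpha=K_\alpha+F_\alpha, \tag{5}$$
where $K_\alpha=am_\alpha-\widetilde Z^\alpha(am)$. The derivative $P=\partial_kV_\alpha$ satisfies
$$\partial_tP+\sum_jA_j(V)\partial_jP+a\Pi P=(0,G_{\alpha k})+N_{\alpha k}, \tag{6}$$
where
$$G_{\alpha k}=\partial_kK_\alpha-(\partial_ka)m_\alpha,\qquad N_{\alpha k}=(0,\partial_kF_\alpha)+\sum_jB_j(V)\partial_j\partial_kV_\alpha.$$

By (2), $|Z^\beta a|\lesssim a$ and $|\nabla Z^\beta a|\lesssim qa$. In every term of $K_\alpha$, at least one field falls on $a$. Therefore
$$|K_\alpha|\lesssim a|m|_{l-1},\qquad |G_{\alpha k}|\lesssim a|\nabla m|_{l-1}+qa|m|_l. \tag{7}$$

When $d=2$, we also use the time integral
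$$\xi_\alpha(t)=-\frac1{2\pi}\frac{x}{|x|^2}*n_\alpha(0)+\int_0^tm_\alpha(t')\,dt',\qquad J_\alpha=\int_{|x|\le\tau}a|\xi_\alpha|^2\,dx.$$
By (5),
$$\partial_t\xi_\alpha=m_\alpha,\qquad \operatorname{div}\xi_\alpha=-n_\alpha.$$
The convolution kernel is locally integrable, so Young's inequality gives $J_\alpha(0)\lesssim\varepsilon^2$. On the circle $|x|=\tau$ the time integral vanishes and $|x|\ge2R$. Hence $|\xi_\alpha|\lesssim\varepsilon/\tau$ there, and
$$\int_{|x|=\tau}a|\xi_\alpha|^2\lesssim\varepsilon^2\tau^{-1}. \tag{8}$$

### 3.3. The nonlinear estimate

Define the energy
$$E=\sum_{|\alpha|\le4}\Big(\tau^\theta\|V_\alpha\|^2+\kappa\tau^{\theta-1}J_\alpha+\int W|\nabla V_\alpha|^2\Big).$$
Define the dissipation $D=\sum_{|\alpha|\le4}(D^0_\alpha+D^1_\alpha)$ by
$$D^0_\alpha=\tau^\theta\int a|m_\alpha|^2+\kappa\tau^{\theta-2}J_\alpha,\qquad D^1_\alpha=\int W\big(a|\nabla m_\alpha|^2+q|\nabla n_\alpha|^2\big).$$
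Matrices carry the Frobenius norm. The function $E$ is continuous, and $E(0)\lesssim\varepsilon^2$. Since $q\lesssim a$,
$$\int Wq|\nabla V|_4^2\lesssim D. \tag{9}$$

**Lemma 5.** *Let $Q=|V|_2|\nabla V|_4+|V|_4|\nabla V|_2$. Then*
$$|V|_2\lesssim E^{1/2}q,\qquad \int Wq^{-1}Q^2\lesssim ED. \tag{10}$$
*If $E$ is sufficiently small, then $|F_\alpha|+|N_{\alpha k}|\lesssim Q$ for $|\alpha|\le4$.*

*Proof.* For a smooth compactly supported $f$, integration of $-\partial_r(r^{d-1}|f|^2)\le2r^{d-1}|f||\partial_rf|$ gives
$$r^{d-1}\int_{\mathbb S^{d-1}}|f(r\omega)|^2d\omega\le2\|f\|\,\|\nabla f\|_{L^2(|x|>r)}.$$
Apply this to $f=V_\alpha$, $|\alpha|\le4$, with $r\ge1$. The right side is at most $2E\tau^{-\theta}r^{-\eta}$.

If $d=3$, this bound equals $2E$. If $d=2$, the left side vanishes unless $r\le\tau$, and then $\tau^{-\theta}r^{-\eta}\le r^{-1}$ because $\theta+\eta=1$. In both dimensions,
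$$\int_{\mathbb S^{d-1}}|V|_4^2(r\omega)\,d\omega\lesssim Er^{-2}\qquad(r\ge1). \tag{11}$$

The embeddings $H^2(\mathbb S^{d-1})\subset L^\infty$ and $H^2(B_1)\subset L^\infty$ give
$$\sup_{|x|=r}|f|_2^2\lesssim\int_{\mathbb S^{d-1}}|f|_4^2(r\omega)\,d\omega,\qquad \sup_{B_1}|f|_2^2\lesssim\int_{B_1}|f|_4^2. \tag{12}$$
Taking $f=V$ proves the first bound in (10). Together with (9), that bound gives
$$\int Wq^{-1}|V|_2^2|\nabla V|_4^2\lesssim ED.$$

For the other part of $Q$, use (11) and (12) with $f=\nabla V$. On each sphere of radius $r\ge1$,
$$\int_{\mathbb S^{d-1}}|V|_4^2|\nabla V|_2^2\,d\omega\lesssim Eq^2\int_{\mathbb S^{d-1}}|\nabla V|_4^2\,d\omega.$$
Multiply by the radial weight $Wq^{-1}r^{d-1}$ and integrate in $r$. By (9), the result is $O(ED)$. On $B_1$ we have $q\approx1$ and $W\approx\tau^\theta$, so (12) bounds the contribution of $B_1$ by
$$C\int|V|_4^2\ \cdot\ \tau^\theta\int_{B_1}|\nabla V|_4^2\lesssim ED.$$
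This proves (10).

For the last assertion, use $B_j(0)=0$ and the Leibniz and chain rules. Both $F_\alpha$ and $N_{\alpha k}$ are finite sums of terms of the schematic form
$$\Phi(V)\,(Z^{\beta_1}V)\cdots(Z^{\beta_i}V)\,(\nabla Z^\gamma V),\qquad i\ge1,$$
with $\Phi$ smooth and
$$|\beta_1|\ge\dots\ge|\beta_i|\ge0,\qquad |\beta_1|+\dots+|\beta_i|+|\gamma|\le5.$$
The terms with $|\gamma|=5$ cancel in the definition of $N_{\alpha k}$, so $|\gamma|\le4$. If $|\beta_1|=5$, then $Z^{\beta_1}$ begins with $\partial_k$.

The words $\beta_2,\dots,\beta_i$ have length at most $2$, so the corresponding factors are bounded by (10). Up to a constant, the term is therefore at most

* $|V|_2|\nabla V|_4$ if $|\beta_1|\le2$;
* $|V|_4|\nabla V|_2$ if $|\beta_1|\in\{3,4\}$;
* $|\nabla V|_4|\nabla V|$ if $|\beta_1|=5$.

Each of these is $O(Q)$. ∎

From now on we work on a time interval on which $E\le\delta_0$. The constant $\delta_0$ is small enough that Lemma 5 applies, $|V|\le\frac12$, and $\frac12I\le S(V)\le2I$. Decreasing $\delta_0$ does not increase any of the constants below.

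### 3.4. Energies for $V_\alpha$

Define
$$H^0_\alpha=\tfrac12\tau^\theta\|V_\alpha\|^2+\kappa\tau^{\theta-1}\big((\xi_\alpha,m_\alpha)_{L^2}+\tfrac12J_\alpha\big).$$

**Lemma 6.** *We have $H^0_\alpha\approx\tau^\theta\|V_\alpha\|^2+\kappa\tau^{\theta-1}J_\alpha$. Moreover, for some $c_0>0$,*
$$\frac d{dt}H^0_\alpha+c_0D^0_\alpha\le C\sum_{|\beta|<|\alpha|}D^0_\beta+CE^{1/2}D+C\kappa\varepsilon^2\tau^{\theta-2}.$$

*Proof.* For $d=2$, we have $\kappa/\tau\le a/2$ on the support of $V$. Thus
$$\frac\kappa\tau|(\xi_\alpha,m_\alpha)_{L^2}|\le\Big(\frac{\kappa J_\alpha}{2\tau}\Big)^{1/2}\|m_\alpha\|\le\frac1{2\sqrt2}\Big(\frac\kappa\tau J_\alpha+\|m_\alpha\|^2\Big).$$
This proves the equivalence, which is trivial for $d=3$.

From (5),
$$\frac12\frac d{dt}\|V_\alpha\|^2=-\int a|m_\alpha|^2+(m_\alpha,K_\alpha+F_\alpha)_{L^2}.$$
For $d=2$, the identity $\operatorname{div}\xi_\alpha=-n_\alpha$ also gives
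$$\frac d{dt}\big((\xi_\alpha,m_\alpha)_{L^2}+\tfrac12J_\alpha\big)=\|m_\alpha\|^2-\|n_\alpha\|^2+(\xi_\alpha,K_\alpha+F_\alpha)_{L^2}+\frac12\int_{|x|=\tau}a|\xi_\alpha|^2.$$
Consequently
$$
\begin{aligned}
\frac d{dt}H^0_\alpha={}&-\tau^\theta\int\Big(a-\frac{\kappa+\theta/2}\tau\Big)|m_\alpha|^2-\Big(\kappa-\frac\theta2\Big)\tau^{\theta-1}\|n_\alpha\|^2\\
&-\kappa\eta\tau^{\theta-2}\big((\xi_\alpha,m_\alpha)_{L^2}+\tfrac12J_\alpha\big)\\
&+\tau^\theta\Big(m_\alpha+\frac\kappa\tau\xi_\alpha,\ K_\alpha+F_\alpha\Big)_{L^2}+\frac\kappa2\tau^{\theta-1}\int_{|x|=\tau}a|\xi_\alpha|^2.
\end{aligned}
$$

For $d=2$, the bound $\tau a\ge1$ implies
$$|(\xi_\alpha,m_\alpha)_{L^2}|\le\tfrac14J_\alpha+\int a^{-1}|m_\alpha|^2\le\tfrac14J_\alpha+\tau^2\int a|m_\alpha|^2.$$
By (3) and $\kappa\eta\le g/2$, the first two lines therefore sum to at most
$$-\frac g2\tau^\theta\int a|m_\alpha|^2-\frac{\kappa\eta}4\tau^{\theta-2}J_\alpha\le-2c_0D^0_\alpha.$$
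The boundary term is $O(\kappa\varepsilon^2\tau^{\theta-2})$ by (8).

By Cauchy–Schwarz, the remaining term is at most
$$C(D^0_\alpha)^{1/2}\Big(\tau^\theta\int a^{-1}\big(|K_\alpha|^2+|F_\alpha|^2\big)\Big)^{1/2}\le C(D^0_\alpha)^{1/2}\Big(\sum_{|\beta|<|\alpha|}D^0_\beta+ED\Big)^{1/2}.$$
Here we used (7), Lemma 5, and $\tau^\theta a^{-1}\lesssim Wq^{-1}$. Young's inequality completes the proof. ∎

### 3.5. Energies for $\nabla V_\alpha$

Define
$$H^1_\alpha=\frac12\sum_k\int W\,\partial_kV_\alpha\cdot S(V)\partial_kV_\alpha+\int b\,m_\alpha\cdot\nabla n_\alpha.$$
By (4), the last integral is bounded in absolute value by $\frac18\int W|\nabla n_\alpha|^2+C\tau^\theta\|m_\alpha\|^2$. Hence
$$\frac18\int W|\nabla V_\alpha|^2-CH^0_\alpha\le H^1_\alpha\le CE. \tag{13}$$

**Lemma 7.** *For some $c_0>0$,*
$$\frac d{dt}H^1_\alpha+c_0D^1_\alpha\le C\sum_{|\beta|<|\alpha|}D^1_\beta+C\sum_{|\beta|\le|\alpha|}D^0_\beta+CE^{1/2}D.$$

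*Proof.* Let $l=|\alpha|$ and $P=\partial_kV_\alpha$. Equation (6) and the symmetry of $SA_j$ give
$$
\begin{aligned}
\frac12\frac d{dt}\int WP\cdot SP={}&\frac12\int P\cdot\Big(\partial_t(WS)+\sum_j\partial_j(WSA_j)\Big)P\\
&+\int W\,SP\cdot\big((0,G_{\alpha k})+N_{\alpha k}-a\Pi P\big).
\end{aligned}
$$

On the right side, replace $S$ by $I$, replace $SA_j$ by $A_j(0)$, and omit $N_{\alpha k}$. To bound the resulting error, note that $|\partial_tV|\lesssim|V|_1$ by the equation. Thus (10) gives
$$|S-I|+|SA_j-A_j(0)|+|\partial_tS|+|\nabla(SA_j)|\lesssim E^{1/2}q.$$
Also $|\partial_tW|+|\nabla W|\lesssim W$ and $a\lesssim1$. The error is therefore at most
$$CE^{1/2}\int Wq\big(|P|^2+|G_{\alpha k}|^2\big)+C\Big(\int Wq|P|^2\Big)^{1/2}\Big(\int Wq^{-1}Q^2\Big)^{1/2}.$$
This is $O(E^{1/2}D)$ by (4), (7), (9) and (10).

After the replacement, the terms containing $\nabla W$, summed over $k$, have integrand
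$$\sum_k\partial_kn_\alpha\,\nabla W\cdot\partial_km_\alpha\le2\eta qW|\nabla n_\alpha||\nabla m_\alpha|\le\eta qW|\nabla V_\alpha|^2.$$
So the derivative of the first part of $H^1_\alpha$ is at most
$$\int W\Big[\Big(\frac\theta{2\tau}+\eta q\Big)|\nabla V_\alpha|^2-a|\nabla m_\alpha|^2+\sum_k\partial_km_\alpha\cdot G_{\alpha k}\Big]+CE^{1/2}D. \tag{14}$$

For the cross term, (5) gives
$$
\begin{aligned}
\frac d{dt}\int b\,m_\alpha\cdot\nabla n_\alpha={}&-\int b|\nabla n_\alpha|^2-\int b\,m_\alpha\cdot\nabla\operatorname{div}m_\alpha\\
&+\int\big((\partial_tb-ab)m_\alpha+bK_\alpha+bF_\alpha\big)\cdot\nabla n_\alpha.
\end{aligned}
$$
Integration by parts yields
$$-\int b\,m_\alpha\cdot\nabla\operatorname{div}m_\alpha=\sum_{i,j}\int\partial_j(bm_\alpha^i)\,\partial_im_\alpha^j\le\int b|\nabla m_\alpha|^2+\int|\nabla b||m_\alpha||\nabla m_\alpha|.$$
By (4), (7) and Lemma 5, the derivative of the cross term is thus at most
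$$\int b\big(|\nabla m_\alpha|^2-|\nabla n_\alpha|^2\big)+C\int Wqa|m|_l|\nabla V_\alpha|+CE^{1/2}D. \tag{15}$$

Add (14) and (15). By (3) and the choice of $\sigma$ and $\eta$, the coefficient of $-W|\nabla m_\alpha|^2$ is
$$a-\frac{\kappa+\theta/2}\tau-(\sigma+\eta)q\ge\frac g2a.$$
The coefficient of $-W|\nabla n_\alpha|^2$ is
$$\frac{\kappa-\theta/2}\tau+(\sigma-\eta)q\ge\frac\sigma2q.$$
Using (7) for $G_{\alpha k}$, we obtain
$$\frac d{dt}H^1_\alpha+2c_0D^1_\alpha\le C\int Wa|\nabla m|_{l-1}|\nabla m_\alpha|+C\int Wqa|m|_l|\nabla V_\alpha|+CE^{1/2}D.$$

The first integral is at most $C(D^1_\alpha)^{1/2}\big(\sum_{|\beta|<l}D^1_\beta\big)^{1/2}$. Since $Wqa^2\lesssim\tau^\theta a$, the second is at most $C(D^1_\alpha)^{1/2}\big(\sum_{|\beta|\le l}D^0_\beta\big)^{1/2}$. Young's inequality completes the proof. ∎

### 3.6. The rescaled sum

Arrange the functionals in ten levels:
$$\mathcal H_l=\sum_{|\alpha|=l}H^0_\alpha,\qquad \mathcal H_{5+l}=\sum_{|\alpha|=l}H^1_\alpha\qquad(0\le l\le4).$$
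Define $\mathcal D_0,\dots,\mathcal D_9$ from $D^0_\alpha$ and $D^1_\alpha$ in the same way. Lemmas 6 and 7 give
$$\mathcal H_i'+c_0\mathcal D_i\le C_0\sum_{j<i}\mathcal D_j+CE^{1/2}D+C\kappa\varepsilon^2\tau^{\theta-2}.$$

Put $\mathcal H=\sum_{i=0}^9s^i\mathcal H_i$. For $0<s\le\frac12$,
$$\sum_is^i\sum_{j<i}\mathcal D_j\le2s\sum_js^j\mathcal D_j.$$
Fix $s$ so small that $4sC_0\le c_0$ and $Cs^5\le\frac12$, where $C$ is the constant in (13). By (13) and Lemma 6, $\mathcal H\approx E$. Moreover, for some $c_1>0$,
$$\mathcal H'+2c_1D\le CE^{1/2}D+C\kappa\varepsilon^2\tau^{\theta-2}.$$

Decrease $\delta_0$ so that $C\delta_0^{1/2}\le c_1$. The last term vanishes for $d=3$. For $d=2$ it is integrable in time, because $\theta<1$. Hence, as long as $E\le\delta_0$,
$$E(t)+\int_0^tD\,dt'\le C_1\varepsilon^2. \tag{16}$$

For small $\varepsilon$, both $E(0)$ and $C_1\varepsilon^2$ are less than $\delta_0/2$. By continuity, (16) holds on all of $[0,T^*)$. Then (10) gives $|V|_2\le C\varepsilon q$, and the continuation criterion gives $T^*=\infty$.

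For $d=2$, (16) implies $\|V(t)\|_{H^5}\lesssim\varepsilon\tau^{-\theta/2}$. The exponent $\theta=1-\eta$ may be taken arbitrarily close to $1$.

For $d=3$, (16) shows that $t\mapsto\int q|\nabla V|^2$ is integrable. Its derivative is bounded, by (16) and the equation, so it tends to zero. The bound $|V|+|\nabla V|\lesssim q$ makes $\{V(t)\}$ precompact in $C_0(\mathbb R^3)$. Every limit point as $t\to\infty$ has zero distributional gradient and therefore vanishes. Thus $\|V(t)\|_\infty\to0$. ∎

## 4. Proof of Theorem 3

Put
$$c=\sqrt{p'(\rho)},\qquad h(\rho)=\int_1^\rho\frac{\sqrt{p'(s)}}s\,ds,\qquad w_\pm=u\pm h(\rho).$$
Let $\Lambda_\pm=u\pm c$ and $\partial_\pm=\partial_t+\Lambda_\pm\partial_x$. The pair $w=(w_+,w_-)$ is a smooth coordinate system near $V=0$, and (1) becomes
$$\partial_\pm w_\pm=-\frac a2(w_++w_-). \tag{17}$$

**Step 1: amplitudes.** We recall the maximum principle of [CLLMZ, Su2]. Fix $T<T^*$. Let $M_T$ be the supremum of $\max(|w_+|,|w_-|)$ on $[0,T]\times\mathbb R$. Integrating (17) along a characteristic gives
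$$|w_\pm(t,x)|\le e^{-I}M_0+(1-e^{-I})M_T,$$
where $I\in[0,T\|a\|_\infty/2]$ is the integral of $a/2$ along that characteristic. If $M_T>M_0$, the right side is uniformly smaller than $M_T$, a contradiction. Hence
$$|w|\lesssim\varepsilon,\qquad \Lambda_\pm=\pm1+O(\varepsilon).$$

**Step 2: decoupling the derivatives.** As in [Su1, Su3], we correct the derivatives by terms of order zero. Set
$$y_\pm=\partial_xw_\pm\pm\frac a4w_\mp.$$
Equation (17) gives
$$
\begin{aligned}
\partial_\pm\partial_xw_\pm&=-(\partial_x\Lambda_\pm)\partial_xw_\pm-\frac a2(\partial_xw_++\partial_xw_-)-\frac{a'}2(w_++w_-),\\
\partial_\pm w_\mp&=\pm(\Lambda_+-\Lambda_-)\partial_xw_\mp-\frac a2(w_++w_-).
\end{aligned}
$$
Since $\Lambda_+-\Lambda_-=2+O(\varepsilon)$, the terms $\frac a2\partial_xw_\mp$ cancel in $\partial_\pm y_\pm$. Therefore
$$\Big|\partial_\pm y_\pm+\frac a2y_\pm\Big|\lesssim|\partial_xw|^2+\varepsilon a|\partial_xw|+\varepsilon(a^2+|a'|). \tag{18}$$

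**Step 3: a local rescaling.** Choose $\mu_0>2$ and $R_1$ such that $a\ge\mu_0/\langle x\rangle$ and $|a'|\le La/\langle x\rangle$ for $|x|\ge R_1$. Choose $M\ge1$ with $L/M+1/\mu_0<\frac12$. Put
$$\zeta=a+\frac M{\langle x\rangle}.$$
Then $a^2+|a'|\lesssim\zeta^2$ on $\mathbb R$. For $|x|\ge R_1$ we have $\zeta\approx a$ and
$$\frac{|\zeta'|}\zeta\le\frac{\langle x\rangle}M\Big(\frac{La}{\langle x\rangle}+\frac M{\langle x\rangle^2}\Big)\le\Big(\frac LM+\frac1{\mu_0}\Big)a.$$
Consequently there are $c_2,C_2>0$ such that, for small $\varepsilon$,
$$k_\pm:=\frac a2+\Lambda_\pm\frac{\zeta'}\zeta\ge c_2\zeta-C_2\mathbf 1_{\{|x|\le R_1\}}.$$

Let $z_\pm=y_\pm/\zeta$, and let $Y(t)$ be the supremum of $\max(|z_+|,|z_-|)$ on $[0,t]\times\mathbb R$. The function $Y$ is finite and continuous, because the solution has compact support. Also $Y(0)\lesssim\varepsilon$ and $|\partial_xw|\lesssim\zeta(Y+\varepsilon)$. By (18),
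$$|\partial_\pm z_\pm+k_\pm z_\pm|\lesssim\zeta\,(\varepsilon+Y^2).$$

Each characteristic moves monotonically with speed at least $\frac12$, so it spends time at most $4R_1$ in $[-R_1,R_1]$. Along it,
$$\exp\Big(-\int_{t'}^tk_\pm\Big)\le e^{4C_2R_1}\exp\Big(-c_2\int_{t'}^t\zeta\Big),\qquad \int_0^t\zeta\,\exp\Big(-c_2\int_{t'}^t\zeta\Big)dt'\le\frac1{c_2}.$$
Duhamel's formula now gives $Y\le C(\varepsilon+Y^2)$. For small $\varepsilon$, continuity yields $Y\lesssim\varepsilon$ on $[0,T^*)$. Thus $|\partial_xV|\lesssim\varepsilon\zeta$, and $T^*=\infty$. ∎

## 5. Proof of Theorem 4

We show that an outgoing characteristic catches up with the wave front.

For radial flow $u=v(t,r)x/r$, put $w_\pm=v\pm h(\rho)$ and $\Lambda_\pm=v\pm c$. When $d=1$, radial means that $\rho$ is even and $u$ is odd. For $r>0$, equation (1) becomes
$$(\partial_t+\Lambda_\pm\partial_r)w_\pm=-\Big(a\pm\frac{(d-1)c}r\Big)\frac{w_++w_-}2. \tag{19}$$
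Let
$$\beta(r)=\frac{a(r)}2+\frac{d-1}{2r}.$$
Then $0\le\beta\le C/r$, $\mathcal A'=-\beta\mathcal A$ and $\mathcal A(R)=1$. In particular $\mathcal A$ is nonincreasing, and
$$\int_{R/2}^\infty\beta(r)\Big(\frac1r+\mathcal A(r)\Big)dr<\infty. \tag{20}$$

Let $\delta\in(0,R/4]$ be a small number, fixed below. Choose $\varphi\in C_c^\infty((R-2\delta,R))$ with $0\le\varphi\le1$ and $\varphi(R-\delta)=1$. Take the data
$$w_+(0)=\varepsilon\varphi,\qquad w_-(0)=0.$$
By uniqueness, the solution is radial. In the estimates below, constants are independent of $\delta$ and $\varepsilon$.

The front $r=R+t$ is an outgoing characteristic on which $w=0$. Let $r=X(t)$ be the outgoing characteristic starting at $R-\delta$, and put
$$\ell(t)=R+t-X(t).$$
Characteristics of the same family cannot meet while the solution is smooth, so $\ell>0$.

For $T<T^*$, let $\Sigma_T=\{0\le t\le T,\ X(t)\le r\le R+t\}$. Make the bootstrap assumptions
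$$\ell\le2\delta,\qquad |w_+|\le2\varepsilon\mathcal A(r),\qquad |w_-|\le\varepsilon\mathcal A(r)\qquad\text{in }\Sigma_T. \tag{21}$$
They hold strictly at $t=0$. They imply $r\ge R/2$ and $|w|\le C\varepsilon$ in $\Sigma_T$. For small $\varepsilon$ we thus have $|\Lambda_\pm\mp1|\le\frac12$ there.

**The incoming wave.** Follow the incoming characteristic backwards from $(t,r)\in\Sigma_T$. Its radius increases, so it stays in $\Sigma_T$ until it reaches the front or the line $t=0$. This takes time at most $2\delta$, and $w_-=0$ at the endpoint. Since $\mathcal A(r)/r$ is decreasing, (19) and (21) give
$$|w_-(t,r)|\le C\delta\varepsilon\,\frac{\mathcal A(r)}r. \tag{22}$$

**The outgoing wave.** Each outgoing characteristic in $\Sigma_T$ starts at some $r_0\in[R-\delta,R]$. Parametrize it by $r$. By (19),
$$\frac{dw_+}{dr}=-\beta\,\big(1+O(|w|)\big)(w_++w_-).$$
Using (21) and (22), we obtain
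$$\Big|\frac d{dr}\frac{w_+}{\mathcal A}\Big|\le C\beta\Big(\frac{\delta\varepsilon}r+\varepsilon^2\mathcal A\Big).$$
Integrate, using (20) and $\mathcal A(r_0)=1+O(\delta)$:
$$\Big|\frac{w_+}{\mathcal A}-\varepsilon\varphi(r_0)\Big|\le C(\delta+\varepsilon)\varepsilon. \tag{23}$$

**Closing the gap.** Taylor expansion gives
$$\Lambda_+-1=\nu w_++O(|w_-|+|w|^2),\qquad \nu=\frac{2+p''(1)}4>0.$$
On $r=X(t)$, estimates (22) and (23) therefore yield
$$\Lambda_+-1\ge\big(\nu-C(\delta+\varepsilon)\big)\,\varepsilon\mathcal A(X(t)).$$
Fix $\delta$ small, and then let $\varepsilon$ be small. Since $\mathcal A$ is nonincreasing,
$$\ell'(t)\le-\frac\nu2\,\varepsilon\mathcal A(R+t). \tag{24}$$

Estimates (22)–(24) strictly improve all three assumptions in (21). By continuity they hold for all $t<T^*$. Integrating (24), and using $\ell(0)=\delta$ and $\ell>0$, gives
$$\varepsilon\int_R^{R+T^*}\mathcal A(r)\,dr\le\frac{2\delta}\nu.\qquad∎$$

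## 6. Proof of Theorem 1

The coefficient $a=\mu\langle x\rangle^{-\lambda}$ satisfies the derivative bounds in (2). It satisfies $\liminf|x|a>3-d$ exactly when $\lambda<1$, or $\lambda=1$ and $\mu>3-d$. For data supported in $B_R$, the norms in Theorems 2 and 3 are at most $C(R)\|V_0\|_{H^5}$. Those theorems give global existence in these cases.

In the other cases $\lambda\ge1$, so Theorem 4 applies. For $r\ge R$,
$$\mathcal A(r)\approx\begin{cases}r^{-(d-1+\mu)/2},&\lambda=1,\\ r^{-(d-1)/2},&\lambda>1.\end{cases}$$
In each of these cases the decay exponent is at most $1$, so $\int_R^\infty\mathcal A=\infty$. Hence $T^*<\infty$ for arbitrarily small data. Evaluating the integral in Theorem 4 gives the bounds in the table. ∎

The same proof applies to any smooth positive radial coefficient that equals $\mu(1+|x|)^{-\lambda}$ for large $|x|$.

## References

[CLLMZ] S. Chen, H. Li, J. Li, M. Mei, K. Zhang, Global and blow-up solutions for compressible Euler equations with time-dependent damping, *J. Differential Equations* 268 (2020).

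[CLMW] Y. Cai, C. Liu, M. Mei, Z. Wang, Novel convergence of solutions to 1D compressible Euler equations with spatiotemporal damping in critical case, *J. Differential Equations* 461 (2026), 114094.

[FL] K. O. Friedrichs, P. D. Lax, Systems of conservation equations with a convex extension, *Proc. Nat. Acad. Sci. USA* 68 (1971).

[GLYZ] J. Geng, N.-A. Lai, M. Yuen, J. Zhou, Blow-up for compressible Euler system with space-dependent damping in 1-D, *Adv. Nonlinear Anal.* 12 (2023).

[HL] L. Hsiao, T.-P. Liu, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, *Comm. Math. Phys.* 143 (1992).

[HWY] F. Hou, I. Witt, H. Yin, Global existence and blowup of smooth solutions of 3-D potential equations with time-dependent damping, *Pacific J. Math.* 292 (2018).

[HY] F. Hou, H. Yin, On the global existence and blowup of smooth solutions to the multi-dimensional compressible Euler equations with time-depending damping, arXiv:1606.08935.

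[I] R. Ikehata, Fast decay of solutions for linear wave equations with dissipation localized near infinity in an exterior domain, *J. Differential Equations* 188 (2003).

[ITY] R. Ikehata, G. Todorova, B. Yordanov, Optimal decay rate of the energy for wave equations with critical potential, *J. Math. Soc. Japan* 65 (2013).

[K] T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, *Arch. Rational Mech. Anal.* 58 (1975).

[KSS] M. Keel, H. Smith, C. Sogge, Almost global existence for some semilinear wave equations, *J. Anal. Math.* 87 (2002).

[M] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[P] X. Pan, Remarks on 1-D Euler equations with time-decayed damping, arXiv:1510.08115.

[Si] T. Sideris, Formation of singularities in three-dimensional compressible fluids, *Comm. Math. Phys.* 101 (1985).

[SK] Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, *Hokkaido Math. J.* 14 (1985).

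[STW] T. Sideris, B. Thomases, D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, *Comm. Partial Differential Equations* 28 (2003).

[Su1] Y. Sugiyama, Singularity formation for the 1D compressible Euler equation with variable damping coefficient, arXiv:1703.09821.

[Su2] Y. Sugiyama, Global existence and blow-up for the 1D damped compressible Euler equations with time and space dependent perturbation, arXiv:2212.11072.

[Su3] Y. Sugiyama, Global existence for the 1D compressible Euler equations with time-decaying damping and spatial perturbations, arXiv:2611.24337.

[TXZ] Z. Tan, L. Xu, X. Zhou, Asymptotic behavior of solutions to the Cauchy problem for the 3-D Euler equations with space-dependent damping, arXiv:2612.13052.

[W] T. Watanabe, Global existence and decay estimates for quasilinear wave equations with nonuniform dissipative term, arXiv preprint, November 2013.
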